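# Minimal subtraction for meromorphic germs with arbitrary poles, and the classification of evaluators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmen, Paycha and Schmeding proved that real meromorphic germs with linear poles from a countable set split topologically into holomorphic and polar parts, and deduced that the minimal subtraction evaluator is continuous. We extend both theorems to the field of all meromorphic germs, with an integral formula for the projection. For linear poles we determine the exact loss of regularity on the ball and show that no other projection does better. We also classify the evaluators for every set of linear poles. All of them are continuous, and all extend to the whole field.

## 1. Introduction

### 1.1 Setting

Let $V=\mathbb C^k$ carry a Hermitian inner product $Q=\langle\cdot,\cdot\rangle$, linear in the first argument, with orthonormal coordinates $z_i$, open balls $B_r$ and unit sphere $\mathbb S$. Let $\mathcal O$ be the ring of holomorphic germs at $0$ and $\mathcal M$ its field of fractions.

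For a subspace $W\subset V^*$, let $\mathcal O[W]$ consist of the convergent power series in finitely many elements of $W$, and let $\mathcal M[W]$ be its field of fractions. We write $f\perp f'$ if $f\in\mathcal M[W]$ and $f'\in\mathcal M[W']$ for some orthogonal subspaces $W,W'$. A *polar germ* is a quotient $h/P$, where $h\in\mathcal O$, $P$ is a nonconstant product of linear forms, and $h\perp P$.

For a multiplicative set $\Sigma\subset\mathcal O\setminus\{0\}$, give $\Sigma^{-1}\mathcal O$ the finest locally convex topology for which all maps
$$H^\infty(B_r)\to\Sigma^{-1}\mathcal O,\qquad h\mapsto h/g\qquad(r>0,\ g\in\Sigma)$$
are continuous. This topologises $\mathcal O$ and $\mathcal M$. If $\Sigma$ is generated by a set $\mathcal L\subset V^*\setminus\{0\}$, we write $\mathcal M_{\mathcal L}$ for $\Sigma^{-1}\mathcal O$. For countable $\mathcal L$ its topology is the Silva topology of [DPS].

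An *evaluator* on $\Sigma^{-1}\mathcal O$ is a linear form $\mathcal F$ such that $\mathcal F(h)=h(0)$ for $h\in\mathcal O$, and $\mathcal F(ff')=\mathcal F(f)\mathcal F(f')$ whenever $f\perp f'$.

As in [DPS], we also consider germs on $\mathbb C^{\mathbb N}$. The projections $\mathbb C^{k+1}\to\mathbb C^k$ are then assumed orthogonal, and $V^*$, $\mathcal O$, $\mathcal M$ and $\mathcal M_{\mathcal L}$ are the inductive limits over $k$.

### 1.2 Previous results

For real linear poles and real $Q$, Berline–Vergne [BeV] and Guo–Paycha–Zhang [GPZ1] showed that the polar germs span an algebraic complement of the holomorphic germs. The resulting projection $\pi_Q$ is multiplicative on orthogonal germs [GPZ1]. The introduction of [GPZ1] describes the problem of defining a polar part for general meromorphic germs as open.

Dahmen–Paycha–Schmeding [DPS, Theorems A and B] proved that $\pi_Q$, and hence the evaluator $\mathrm{ev}_0\circ\pi_Q$, is continuous. They assume that $\mathcal L$ is countable and that the poles and germs are real. Their proof uses the open mapping theorem and gives no estimates. They ask for a classification of the continuous evaluators.

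Guo–Paycha–Zhang [GPZ2] later showed that their locality Galois group acts transitively on evaluators, provided the underlying algebra of fractions is free with respect to orthogonal products. They verified this freeness for two families, the Chen fractions and the Speer fractions, and left continuity aside.

### 1.3 New results

Write $\|h\|_{B_r}$ for the supremum norm. The *initial form* of $g\in\mathcal O\setminus\{0\}$ is its lowest nonzero homogeneous term.

**Theorem A (arbitrary poles).** *There is a linear map $\Pi:\mathcal M\to\mathcal O$ with the following properties.*

1. *$\Pi$ is the identity on $\mathcal O$. It commutes with partial derivatives, unitary maps, dilations and the addition of orthogonal variables. If $Q$ is real, it preserves real germs.*
2. *$\Pi(ff')=\Pi(f)\,\Pi(f')$ whenever $f\perp f'$.*
3. *$\Pi$ annihilates polar germs, and therefore extends $\pi_Q$.*
4. *For each nonzero homogeneous polynomial $q$, of degree $m$, there is a constant $C$ with this property. If $g,h\in H^\infty(B_r)$, $g$ has initial form $q$, and $\Lambda=r^{-m}\|g\|_{B_r}$, then*
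$$\|\Pi(h/g)\|_{B_{r/(C\Lambda)}}\le C\Lambda^m r^{-m}\|h\|_{B_r}.$$

*Consequently, on $\mathbb C^k$ and on $\mathbb C^{\mathbb N}$, every $\Sigma^{-1}\mathcal O$ is Hausdorff and is the topological direct sum of $\mathcal O$ and the kernel of $\Pi$ on it. Moreover $\mathcal E=\mathrm{ev}_0\circ\Pi$ is a continuous evaluator on the whole field $\mathcal M$.*

Explicitly, if $f(tz)=\sum_j f_j(z)t^j$ and $\sigma$ is the invariant probability measure on $\mathbb S$, then
$$\Pi f(w)=\sum_{j\ge0}\binom{j+k-1}{j}\ \mathrm{p.v.}\!\int_{\mathbb S} f_j(\zeta)\,\langle w,\zeta\rangle^j\,d\sigma(\zeta).\tag{1}$$

For $s\in\mathbb R$, let $H^s$ be the Hardy–Sobolev space of holomorphic functions $h=\sum h_j$ on $B_1$ with $\sum_j(1+j)^{2s}\|h_j\|^2_{L^2(\sigma)}<\infty$.

**Theorem B (sharp estimates).** *Let $q$ be a nonzero homogeneous polynomial on $\mathbb C^k$, and put $Th=\Pi(h/q)$.*

1. *For $0<r\le\infty$, $T$ maps the Fréchet space of holomorphic functions on $B_r$ continuously into itself.*
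2. *Let $q=L_1\cdots L_m$ be a product of linear forms, and let $\mu$ be the largest number of factors vanishing at one point of $\mathbb S$. Then $T:H^s\to H^{s-\mu/2}$ is bounded for every $s$. For $t>s-\mu/2$, no bounded operator $H^s\to H^t$ sends $qp$ to $p$ for all polynomials $p$.*

Now let $\mathcal L$ be any set of nonzero complex linear forms on $\mathbb C^k$ or $\mathbb C^{\mathbb N}$. For a finite-dimensional subspace $U\subset V^*$, let $G_U$ be the span of the fractions $1/(L_1\cdots L_n)$, where the $L_i\in\mathcal L$ span $U$ and may repeat (cf. [BrV, T]). In particular $G_0=\mathbb C$. Put
$$D_U=\sum G_{U'}G_{U''},$$
summed over the orthogonal decompositions $U=U'\oplus U''$ with $U',U''\neq0$.

For $U\ne0$, choose a set $X_U\subset G_U$ of such fractions representing a basis of $G_U/D_U$. Put $X=\bigsqcup_U X_U$. Call a finite set $A\subset X$ *orthogonal* if the subspaces attached to its elements are pairwise orthogonal. Then $U_A$ denotes the sum of these subspaces, and $x_A=\prod_{x\in A}x$.

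**Theorem C (all evaluators).**

1. *Restriction to $X$ is a bijection from the set of evaluators on $\mathcal M_{\mathcal L}$ onto $\mathbb C^X$. Minimal subtraction corresponds to $0$.*
2. *Every evaluator on $\mathcal M_{\mathcal L}$ is continuous and extends to a continuous evaluator on $\mathcal M$.*
3. *As a vector space, $\mathcal M_{\mathcal L}=\bigoplus_A\mathcal O[U_A^\perp]\,x_A$, summed over orthogonal sets $A$. The additive group $\mathbb C^X$ acts on $\mathcal M_{\mathcal L}$ by continuous linear automorphisms that fix $\mathcal O$ pointwise and preserve $\perp$ and orthogonal products. The induced action on evaluators is simply transitive.*

This answers the classification question of [DPS] for every space considered there, including the full algebra with Feynman poles $\sum_{i\in I}z_i$. We do not claim that $\Pi$ is the only extension of $\pi_Q$, and we do not classify the evaluators on all of $\mathcal M$.

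The only deep result we use is Hironaka's resolution of singularities [Hi]. Principal values are classical [A, HL, Ba], as are Ehrenpreis' cutoff functions [Hö, §1.4] and iterated residues [Sz, BrV]. Section 5 is modelled on the structure theory of commutative Hopf algebras [MM]; compare the freeness theorem in [AMP].

## 2. Principal value means

In Sections 2–4, $k$ is finite unless stated otherwise, and the constant $C$ may change from line to line. Let $\mathcal P_j$ and $\mathcal R_j$ be the spaces of homogeneous polynomials and homogeneous rational functions of degree $j$. Let $\|\cdot\|_{\mathbb S}$ be the supremum norm on $\mathbb S$.

The first lemma is standard. We need the local formula in its proof.

**Lemma 1.** *Let $F=\varphi/q$, where $\varphi\in C^\infty(\mathbb S)$ and $q\ne0$ is a homogeneous polynomial, and suppose that $F(e^{i\theta}\zeta)=F(\zeta)$. Let $a\neq0$ be a homogeneous polynomial vanishing wherever $q$ does. Then*
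$$\int_{\mathbb S}|a|^{2\lambda}F\,d\sigma\qquad(\operatorname{Re}\lambda\gg0)$$
*extends holomorphically to a half-plane $\operatorname{Re}\lambda>-\varepsilon$. Its value $M(F)$ at $\lambda=0$ depends only on $F$. For fixed $q$ there are $C,n$ with $|M(\varphi/q)|\le C\|\varphi\|_{C^n(\mathbb S)}$.*

*Proof.* The integral descends to $\mathbb P(V)$. By Hironaka's theorem there is a birational morphism from a smooth projective variety $\widetilde{\mathbb P}$ onto $\mathbb P(V)$ such that the preimage of $\{a=0\}$ has normal crossings.

Cover $\widetilde{\mathbb P}$ by finitely many coordinate polydiscs $\Omega_\nu$, on each of which the morphism lifts to a holomorphic map $s:\Omega_\nu\to V\setminus\{0\}$ with
$$a\circ s=x^b\cdot\text{unit},\qquad q\circ s=x^c\cdot\text{unit}.$$
Here $c_i=0$ whenever $b_i=0$. The measure pulls back to $J(x)\,dx$ with $J$ real analytic. Using a partition of unity $(\chi_\nu)$, the integral becomes a finite sum of terms
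$$\int|x^b|^{2\lambda}x^{-c}e^{\lambda v}\phi\,dx,\qquad \phi=\chi_\nu\,J\,x^c\,F(s/|s|)\in C_c^\infty(\Omega_\nu),$$
with $v$ smooth. For $\operatorname{Re}\lambda\gg0$,
$$|x^b|^{2\lambda}x^{-c}=\prod_i\prod_{l=1}^{c_i}\frac1{b_i\lambda+l}\cdot\bar\partial^c\Big(|x^b|^{2\lambda}\frac{\bar x^c}{x^c}\Big).\tag{2}$$
Integration by parts gives the holomorphic extension. The value of the term at $\lambda=0$ is
$$\frac{(-1)^{|c|}}{c!}\int\frac{\bar x^c}{x^c}\,\bar\partial^c\phi\,dx.\tag{3}$$
This proves the estimate.

Given two choices $a,a'$, use a resolution of $aa'$ for both. Since (3) involves neither choice, the two values agree. Two representations $\varphi/q=\varphi'/q'$ are compared by taking $a=qq'$. ∎

The *principal value mean* $M$ is therefore linear and unitarily invariant. By dominated convergence, it is the ordinary integral when $F$ is integrable.

The next estimate is what allows inhomogeneous denominators.

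**Lemma 2.** *For $0\ne q\in\mathcal P_m$ there is $C$ such that*
$$|M(p/q^N)|\le C^N\|p\|_{\mathbb S}\qquad(N\ge1,\ p\in\mathcal P_{mN}).$$

*Proof.* Assume $\|p\|_{\mathbb S}\le1$. Fix a resolution and charts as above for $a=q$, so that $c=Nb$ in each chart. Choose an integer $b_0\ge1$ with $|b|\le b_0$ in every chart, and put $n=Nb_0$. We use a partition of unity that depends on $N$.

Call a family of smooth functions $u_N$ *controlled* if, for each compact subset $K$ of a chart, there are $\rho,C>0$ with the following property. For every $N$ and $x_0\in K$, the $n$-jet of $u_N$ at $x_0$ is the jet of a holomorphic function of $(x,\bar x)$, regarded as independent variables, that is bounded by $C^N$ on the polydisc of radius $\rho$ about $(x_0,\bar x_0)$. This property is preserved by sums, products and holomorphic changes of coordinates.

Choose compact sets $K_\nu\subset\Omega_\nu$ covering $\widetilde{\mathbb P}$, and a small $\epsilon>0$. Convolve the indicator function of the $\epsilon$-neighbourhood of $K_\nu$ with $n$ copies of a standard mollifier of radius $\epsilon/n$. The result $\psi_{\nu,N}$ equals $1$ on $K_\nu$ and is supported in a fixed compact subset of $\Omega_\nu$. Placing at most one derivative on each mollifier gives
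$$|D^\alpha\psi_{\nu,N}|\le(Cn)^{|\alpha|}\qquad(|\alpha|\le n)$$
for derivatives in $x$ and $\bar x$. The Taylor polynomials of degree $n$ of $\psi_{\nu,N}$ are thus bounded by $e^{2kCn}$ on unit polydiscs. So $\psi_{\nu,N}$ is controlled, and so is the partition of unity
$$\chi_{\nu,N}=\psi_{\nu,N}\prod_{\nu'<\nu}(1-\psi_{\nu',N}).$$

In (3) we now have
$$\phi=\chi_{\nu,N}\cdot J\cdot p(s)\big(x^b/q(s)\big)^N.$$
The function $J$ is fixed and real analytic. The function $p(s)(x^b/q(s))^N$ is holomorphic, and it is bounded by $C^N$ on compact sets because $|p(s)|\le|s|^{mN}$. Hence $\phi$ is controlled, uniformly in $p$.

Since $|c|\le n$, Cauchy's inequalities give $|\bar\partial^c\phi|\le c!\,\rho^{-|c|}C^N$ on the support of $\phi$. The factor $c!$ cancels in (3), and the lemma follows. ∎

Let $\gamma$ be the Gaussian probability measure $\pi^{-k}e^{-|z|^2}dz$, and put $\kappa_d=\Gamma(k+d)/\Gamma(k)$. Suppose that $F$ is as in Lemma 1 and is extended to $V\setminus\{0\}$ by $F(tz)=|t|^{2d}F(z)$, where $d\ge0$. Polar coordinates give
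$$\int_V|a|^{2\lambda}F\,d\gamma=\frac{\Gamma(k+d+\lambda\deg a)}{\Gamma(k)}\int_{\mathbb S}|a|^{2\lambda}F\,d\sigma.\tag{4}$$
We denote the continued value at $\lambda=0$ by $\mathrm{p.v.}\!\int F\,d\gamma$. It equals $\kappa_dM(F)$.

**Lemma 3.**

(a) *Let $V=V'\oplus V''$ be an orthogonal decomposition. Let $R'$ on $V'$ and $R''$ on $V''$ be homogeneous rational functions of degrees $j$ and $-j$. Then $M_V(R'R'')$ equals $M_{V'}(R')M_{V''}(R'')$ if $j=0$, and vanishes otherwise.*

(b) *If $R\in\mathcal R_j$ and $|\alpha|=j$, then $M(\partial^\alpha R)=\kappa_jM(R\,\bar z^\alpha)$.*

*Proof.* (a) For $j\ne0$, use invariance under the unitary maps $(z',z'')\mapsto(e^{i\theta}z',z'')$. For $j=0$, let $a$ be the product of the two denominators. The left side of (4) then factorises by Fubini's theorem. Continue to $\lambda=0$.

(b) Let $j\ge1$, $u\in\mathcal P_{j-1}$, and let $a$ be a denominator of $R$. For $\operatorname{Re}\lambda\gg0$, the Lebesgue integral over $V$ of
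$$\partial_i\big(|a|^{2\lambda}R\,\bar u\,e^{-|z|^2}\big)=|a|^{2\lambda}\Big(\partial_iR-\bar z_iR+\lambda\frac{R\,\partial_ia}{a}\Big)\bar u\,e^{-|z|^2}$$
is zero. By Lemma 1 and (4), the last term contributes $\lambda$ times a function holomorphic at $0$. Hence
$$\mathrm{p.v.}\!\int\partial_iR\cdot\bar u\,d\gamma=\mathrm{p.v.}\!\int R\cdot\overline{z_iu}\,d\gamma.$$
Apply this identity $j$ times. ∎

## 3. Proof of Theorem A

The ring homomorphism $h\mapsto h(tz)=\sum h_j(z)t^j$ on $\mathcal O$ extends to a field embedding
$$\mathcal M\to\mathbb C(z)((t)),\qquad f\mapsto\sum_jf_j\,t^j,\qquad f_j\in\mathcal R_j.$$
It satisfies $(\partial_if)_j=\partial_i(f_{j+1})$. Define
$$\mathcal E(f)=M(f_0),\qquad \Pi f=\sum_\alpha\mathcal E(\partial^\alpha f)\,\frac{z^\alpha}{\alpha!},$$
at first as a formal power series. Its term of degree $j\ge0$ is
$$(\Pi f)_j(w)=\Pi(f_j)(w)=\frac1{j!}M(\partial_w^jf_j),\tag{5}$$
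where $\partial_w$ is the derivative in the direction $w$. Lemma 3(b) turns (5) into (1).

**Convergence and property 4.** Cauchy's inequality on a disc of radius $1/d$ gives
$$\|\partial_wp\|_{\mathbb S}\le e\,d\,\|p\|_{\mathbb S}\qquad(p\in\mathcal P_d,\ |w|=1).\tag{6}$$
Let $R=p/q^N\in\mathcal R_j$, with $N\ge1$ and $j\ge0$. Then $\partial_w^iR=p^{(i)}/q^{N+i}$, where
$$p^{(i+1)}=q\,\partial_wp^{(i)}-(N+i)\,p^{(i)}\partial_wq.$$
For $i\le j$ the degree of $p^{(i)}$ is at most $(m+1)(N+j)$. So (6) gives $\|p^{(j)}\|_{\mathbb S}\le C^j(N+j)^j\|p\|_{\mathbb S}$. Combining this with (5), Lemma 2 and $(N+j)^j/j!\le e^{N+j}$, we obtain a constant $C_1=C_1(q)$ with
$$\|\Pi(p/q^N)\|_{\mathbb S}\le C_1^{N+j}\|p\|_{\mathbb S}.\tag{7}$$

Now let $f=h/g$ be as in property 4. By (5), $\Pi$ commutes with dilations. Replacing $g,h$ by $r^{-m}g(rz)$ and $r^{-m}h(rz)$, we may assume $r=1$ without changing $q$ or $\Lambda$.

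Put $p_n=q^{n+1}f_{n-m}$. Substituting $t=\tau q(z)$ in $t^mf(tz)$ gives
$$\sum_{n\ge0}p_n(z)\tau^n=\frac{h(\tau q(z)z)}{1+\sum_{i\ge1}\tau^iq(z)^{i-1}g_{m+i}(z)}.$$
In particular each $p_n$ is a polynomial.

On $\mathbb S$, every homogeneous term of $g$, including $q$, is bounded by $\Lambda$. For $z\in\mathbb S$ and $|\tau|\le1/(3\Lambda)$, the argument of $h$ therefore lies in $B_1$, and the denominator has modulus at least $1/2$. Cauchy's inequalities give
$$\|p_n\|_{\mathbb S}\le2(3\Lambda)^n\|h\|_{B_1}.$$
Applying (7) to $f_j=p_{j+m}/q^{j+m+1}$ yields
$$\|(\Pi f)_j\|_{\mathbb S}\le2\,C_1^{2j+m+1}(3\Lambda)^{j+m}\|h\|_{B_1}.$$
Thus $\Pi f$ converges on the ball of radius $1/(6C_1^2\Lambda)$ and is bounded there by $4C_1^{m+1}(3\Lambda)^m\|h\|_{B_1}$. This proves property 4.

**Properties 1 and 2.** For $h\in\mathcal O$ we have $\mathcal E(h)=h(0)$, so $\Pi h=h$. The definition shows that $\Pi$ commutes with derivatives. Formula (5) shows that it commutes with unitary maps. Since $\sigma$ is invariant under conjugation of orthonormal coordinates, $\Pi$ also commutes with $f\mapsto\overline{f(\bar z)}$. If $Q$ is real, these coordinates can be chosen real, so $\Pi$ preserves real germs.

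If $f\perp f'$, choose orthonormal coordinates $(z',z'')$ on $V=V'\oplus V''$ with $f=f(z')$ and $f'=f'(z'')$. The sum $(ff')_0=\sum_jf_jf'_{-j}$ is finite, so Lemma 3(a) gives
$$\mathcal E_V(ff')=\mathcal E_{V'}(f)\,\mathcal E_{V''}(f').$$
Applying this to all derivatives gives $\Pi_V(ff')=\Pi_{V'}(f)\,\Pi_{V''}(f')$. The cases $f'=1$ and $f=1$ show that $\Pi$ commutes with the addition of orthogonal variables. Property 2 follows, and $\Pi$ is well defined on $\mathbb C^{\mathbb N}$.

**Property 3.** If $h/P$ is polar, then $\Pi(h/P)=h\,\Pi(1/P)$. This vanishes by (5), because $1/P$ is homogeneous of negative degree.

**Topology.** By property 4, $h\mapsto\Pi(h/g)$ is continuous from $H^\infty(B_r)$ to $\mathcal O$ for every $k$, $r$ and $g$. (First restrict to a ball on which $g$ is bounded and holomorphic.) So $\Pi:\Sigma^{-1}\mathcal O\to\mathcal O$ is a continuous left inverse of the continuous inclusion, which gives the topological direct sum. Likewise the forms $f\mapsto\mathcal E(uf)$, for $u\in\mathcal M$, are continuous. They separate points, as one sees by taking $u=1/f$. ∎

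**Example.** Let $R=z_1z_2/(z_1z_2-2z_3z_4)$. It has a simple pole along a smooth projective quadric, so it is integrable and $\mathcal E(R)=\int R\,d\gamma$. Its average over the phase of $z_1$ is $1$ if $|z_1z_2|>2|z_3z_4|$, and $0$ if the reverse inequality holds. Under $\gamma$, the ratios $|z_1/z_3|^2$ and $|z_2/z_4|^2$ are independent with density $(1+y)^{-2}$. Hence
$$\mathcal E(R)=\int_0^\infty\frac{y\,dy}{(1+y)^2(y+4)}=\frac{8\log2-3}{9}.$$
So, unlike $\pi_Q$, the map $\Pi$ can produce transcendental numbers from rational data.

## 4. Proof of Theorem B

Write $\|\cdot\|_\sigma$ and $\|\cdot\|_\gamma$ for the $L^2$ norms, and let $m=\deg q$. By (5), $Th=\sum_{j\ge0}T_jh_{j+m}$, where
$$T_j:\mathcal P_{j+m}\to\mathcal P_j,\qquad T_jp=\Pi(p/q).$$
The monomials are orthogonal in $L^2(\gamma)$, with $\|z^\alpha\|_\gamma^2=\alpha!$. Therefore Lemma 3(b) gives
$$\langle T_jp,u\rangle_\sigma=M(p\bar u/q)\qquad(u\in\mathcal P_j).\tag{8}$$

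**Part 1.** By Lemma 1 and (6), the right side of (8) has modulus at most $C(1+j)^n\|p\|_{\mathbb S}\|u\|_{\mathbb S}$. By unitary invariance, the reproducing kernel of $\mathcal P_j$ is constant on the diagonal of $\mathbb S$, so $\|u\|_{\mathbb S}\le(\dim\mathcal P_j)^{1/2}\|u\|_\sigma$. Hence the $L^2(\sigma)$ operator norms $\|T_j\|$ grow at most polynomially in $j$.

The seminorms $\sup_j\rho^j\|h_j\|_\sigma$, for $\rho<r$, define the space of holomorphic functions on $B_r$ and its topology. Part 1 follows.

**Part 2, upper bound.** We show that $\|T_j\|\le Cj^{\mu/2}$ for $j\ge1$.

For $I\subset\{1,\dots,m\}$ with $|I|=m-\mu$, put $r_I=\prod_{i\in I}L_i$. By the definition of $\mu$, these polynomials have no common zero in $V\setminus\{0\}$. Thus
$$\frac1q=\sum_I\psi_I\,\frac{r_I}{q},\qquad\psi_I=\frac{\bar r_I}{\sum_{I'}|r_{I'}|^2}.$$
Each $\psi_I$ is smooth on $V\setminus\{0\}$ and satisfies $\psi_I(tz)=t^{\mu-m}\psi_I(z)$.

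Each $r_I/q$ is the reciprocal of a product of $\mu$ linear forms. By partial fractions, it is a linear combination of fractions $\ell^{-c}=\prod_i\ell_i^{-c_i}$ with independent forms $\ell_i$ and $|c|=\mu$. Indeed, given a relation $L_n=\sum_{i<n}a_iL_i$ among the factors of a denominator, multiply by $1=\sum a_iL_i/L_n$. This preserves the degree and increases the sum of the indices of the factors, so the process terminates.

By (8) and (4), $\kappa_j\langle T_jp,u\rangle_\sigma$ is therefore a fixed linear combination of terms
$$\mathcal I=\mathrm{p.v.}\!\int\ell^{-c}\,\psi\,p\,\bar u\,d\gamma,$$
where $\psi$ is one of the $\psi_I$. The function $\psi p$ is homogeneous of degree $j+\mu>\mu$, so it is of class $C^\mu$ on $V$.

Apply (2) with $a=\prod\ell_i$, in linear coordinates extending the $\ell_i$, and integrate by parts. Put $Z_i=\partial_i-\bar z_i$, so that $\partial^\beta(ue^{-|z|^2})=(Z^\beta u)e^{-|z|^2}$. Since $\bar\partial p=0$, we obtain
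$$|\mathcal I|\le C\sum_{|\alpha|+|\beta|=\mu}\int|\bar\partial^\alpha\psi|\,|p|\,|Z^\beta u|\,d\gamma.$$

On polynomials in $z$ and $\bar z$, the $L^2(\gamma)$ adjoint of $Z_i$ is $Z_i^*=-\bar\partial_i$. We have $[Z_i^*,Z_l]=\delta_{il}$ and $Z_i^*u=0$. Hence
$$\|Z^\beta u\|_\gamma^2=\beta!\,\|u\|_\gamma^2=\beta!\,\kappa_j\|u\|_\sigma^2.$$
The function $|\bar\partial^\alpha\psi|\,|p|$ is homogeneous of degree $j+|\beta|\le j+\mu$, so its $L^2(\gamma)$ norm is at most $C\kappa_{j+\mu}^{1/2}\|p\|_\sigma$. The Cauchy–Schwarz inequality now gives
$$\|T_j\|\le C(\kappa_{j+\mu}/\kappa_j)^{1/2}\le Cj^{\mu/2}.$$

**Part 2, sharpness.** Choose orthonormal coordinates $(z_1,z')$ such that $\mu$ factors of $q$ vanish at $(1,0)$. Then $|q|\le C|z'|^\mu$ on $\mathbb S$. Passing to Gaussian integrals gives
$$\|qz_1^j\|_\sigma^2\le C\,\frac{j!}{\kappa_{j+\mu}},\qquad\|z_1^j\|_\sigma^2=\frac{j!}{\kappa_j}.$$
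So $\|z_1^j\|_{H^t}/\|qz_1^j\|_{H^s}\ge C^{-1}j^{\,t-s+\mu/2}$, which is unbounded when $t>s-\mu/2$. ∎

## 5. Proof of Theorem C

### 5.1 Residue derivations

A *local derivation* is a linear operator $\delta$ on $\mathcal M$ that annihilates $\mathcal O$, preserves every $\mathcal M[W]$, and satisfies
$$\delta(ff')=\delta(f)f'+f\,\delta(f')\qquad(f\perp f').$$
The commutator of two local derivations is a local derivation.

An operator has *support* $U$ if, for every $W$, it maps $\mathcal M[W]$ into $\mathcal M[W\cap U^\perp]$, and annihilates $\mathcal M[W]$ unless $U\subset W$. In particular it maps $G_U$ to $\mathbb C$. A product of operators with supports $U$ and $U'$ is zero unless $U\perp U'$, and in that case it has support $U\oplus U'$.

Fix a unit vector $L$ in each line of $V^*$. Expansion in powers of $L$ embeds $\mathcal M$ in $\mathcal M[L^\perp]((L))$. For $i\ge1$, let $\delta_{L,i}f$ be the coefficient of $L^{-i}$ in this expansion. We call the operators $\delta_{L,i}$ *letters*.

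A *word* is a product of letters $\delta_{L_1,i_1},\dots,\delta_{L_n,i_n}$, where $n\ge1$ and the $L_l$ are pairwise orthogonal. A *bracket* is an iterated commutator of such letters, a single letter included. Words and brackets are counted as formal expressions. Their *weight* is $\sum i_l$. A word of weight $d$ maps $\mathcal R_j$ into $\mathcal R_{j+d}$.

**Lemma 4.**

(a) *The letter $\delta_{L,i}$ is a local derivation with support $\mathbb CL$. Hence words and brackets have support $\operatorname{span}(L_1,\dots,L_n)$.*

(b) *Fix $k$ and a nonzero holomorphic germ $g$ on $\mathbb C^k$. Only finitely many words are nonzero on the space of germs $h/g$ on $\mathbb C^k$. Each of them sends $h/g$ to $h'/g'$, where $g'$ is fixed and $h'\in\mathcal O$ depends linearly and continuously on $h$.*

(c) *For $W\neq0$, the words with support $W$ separate the points of $G_W$.*

*Proof.* (a) If $L\in W$, the coefficients of any $f\in\mathcal M[W]$ lie in $\mathcal M[W\cap L^\perp]$. If $L\notin W$, then $L$ divides no nonzero element of $\mathcal O[W]$, so the expansion of $f$ has no negative powers. This gives the support.

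For the Leibniz rule, let $f\in\mathcal M[W]$ and $f'\in\mathcal M[W']$ with $W\perp W'$. If $L$ lies in neither subspace, then none of $f$, $f'$, $ff'$ has negative powers. If $L\in W$, then $f'\in\mathcal M[L^\perp]$, so $\delta_{L,i}f'=0$ and $\delta_{L,i}(ff')=\delta_{L,i}(f)f'$. The case $L\in W'$ is symmetric.

(b) Write $g=L^ng_1$ with $L\nmid g_1$. Only finitely many $L$ have $n>0$. We have $\delta_{L,i}(h/g)=0$ for $i>n$. For $i\le n$,
$$\delta_{L,i}(h/g)=\frac1{(n-i)!}\,\partial_L^{\,n-i}(h/g_1)\big|_{L=0}.$$
This has the required form, with $g'=(g_1|_{L=0})^n$. Now iterate, noting that words of length greater than $k$ vanish on germs in $k$ variables.

(c) We may take $\mathcal L$ to be the set of all nonzero linear forms. A nonzero $R\in G_W$ is a sum of terms of negative degree, so it is not a polynomial. It therefore has a pole along some $L\in W$, and $\delta_{L,i}R\ne0$ for some $i$.

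Write each factor of a denominator that is not proportional to $L$ as $\alpha L+L'$, with $0\neq L'\in W\cap L^\perp$. Then
$$\frac1{\alpha L+L'}=\sum_{n\ge0}\frac{(-\alpha L)^n}{L'^{\,n+1}}.$$
For each fraction in $R$, the forms $L'$ span $W\cap L^\perp$. So $\delta_{L,i}R\in G_{W\cap L^\perp}$, and we conclude by induction on $\dim W$. ∎

A *Lie series* is an arbitrary, possibly infinite, linear combination $\delta$ of brackets. By Lemma 4(a) and (b), it is a well-defined continuous local derivation of $\mathcal M$, and $\delta^{k+1}$ vanishes on germs in $k$ variables. Thus $e^\delta$ is continuous and fixes $\mathcal O$. By the Leibniz rule it is multiplicative on orthogonal pairs. Together with Theorem A, this shows:
$$\mathcal E\circ e^\delta\ \text{ is a continuous evaluator on }\mathcal M\text{ for every Lie series }\delta.\tag{9}$$

### 5.2 The structure of $\mathcal M_{\mathcal L}$

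The following is the usual reduction to polar germs (cf. [GPZ1]).

**Lemma 5.** *Let $W$ be finite-dimensional, let $h\in\mathcal O[W]$, and let $P$ be a product of elements of $\mathcal L\cap W$. Then*
$$\frac hP=\sum_{P'}\frac{h_{P'}}{P'},\qquad h_{P'}\in\mathcal O[W\cap U_{P'}^\perp].$$
*Here $P'$ runs over the subproducts of $P$, including $1$, and $U_{P'}$ is the span of the factors of $P'$. The germs $h_{P'}$ depend linearly and continuously on $h$.*

*Proof.* Choose a basis $\xi$ of $U_P$ among the factors of $P$, and a basis $\eta$ of $W\cap U_P^\perp$. Then
$$h(\xi,\eta)=h(0,\eta)+\sum_i\xi_i\int_0^1(\partial_{\xi_i}h)(t\xi,\eta)\,dt.$$
Divide by $P$ and use induction on $\deg P$. ∎

We use the notation for orthogonal subsets also for other families $Y=\bigsqcup_{U\neq0}Y_U$ with $Y_U\subset G_U$.

**Lemma 6.** *Suppose that for each $U$ and each $y\in Y_U$ there is a local derivation $\delta_y$ with support $U$ such that $\delta_yy=1$ and $\delta_yy'=0$ for all other $y'\in Y_U$. Then a finite relation $\sum_Ah_Ay_A=0$, with $A\subset Y$ orthogonal and $h_A\in\mathcal O[U_A^\perp]$, forces all $h_A=0$.*

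*Proof.* Take a nontrivial relation with $\max\{|A|:h_A\ne0\}$ as small as possible. This maximum is at least $1$. Among the elements that occur, choose $y\in Y_U$ with $\dim U$ maximal.

Then $\delta_y$ annihilates every other element that occurs, either by its support or by hypothesis. Applying $\delta_y$ gives
$$\sum_{A\ni y}h_A\,y_{A\setminus\{y\}}=0.$$
This is a nontrivial relation with a smaller maximum, a contradiction. ∎

**Lemma 7.** *Let $W\ne0$. An element $R\in G_W$ lies in $D_W$ if and only if every bracket with support $W$ annihilates it.*

*Proof.* A bracket with support $W$ annihilates $G_U$ for $U\subsetneq W$. By the Leibniz rule it annihilates $D_W$.

For the converse, $R$ involves only finitely many forms, and shrinking $\mathcal L$ can only shrink $D_W$. So we may assume that $\mathcal L$ and $k$ are finite. The part $G_{U,d}$ of $G_U$ of degree $-d$ is then finite-dimensional, and $G_U\ne0$ for only finitely many $U$.

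For every nonzero subspace $U$, let $\mathfrak g_{U,d}$ be the span of the brackets of weight $d$ whose forms span $U$. Its elements define linear forms on $G_{U,d}$. By homogeneity they annihilate $G_{U,d'}$ for $d'\ne d$. Let $\mathfrak h_{U,d}\subset\mathfrak g_{U,d}$ be the subspace annihilating $G_U$.

The quotient $\mathfrak g_{U,d}/\mathfrak h_{U,d}$ embeds in $G_{U,d}^*$. So we can choose a finite set $Y_{U,d}\subset G_{U,d}$ and a basis $(\delta_y)_{y\in Y_{U,d}}$ of a complement of $\mathfrak h_{U,d}$ that is dual to $Y_{U,d}$. The sets $Y_U=\bigsqcup_dY_{U,d}$ satisfy the hypothesis of Lemma 6.

*Step 1: every $\delta\in\mathfrak h_{U,d}$ annihilates $1/P$ for every product $P$ of elements of $\mathcal L$.*

Choose a point $b$ in the common kernel of the forms in $U$, at which no factor of $P$ outside $U$ vanishes. The germ of $1/P(z+b)$ at $0$ is $h/P_1$, where $h\in\mathcal O$ and the factors of $P_1$ lie in $\mathcal L\cap U$.

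By Lemma 5, this germ is a sum of terms $h'/P'$ with $h'\perp P'$ and $1/P'\in G_{U'}$, where $U'\subset U$. We have $\delta(h'/P')=h'\delta(1/P')$. This is zero by support if $U'\ne U$, and by the definition of $\mathfrak h_{U,d}$ if $U'=U$.

The letters $\delta_{L,i}$ with $L\in U$ map rational functions to rational functions and commute with translation by $b$. Hence $\delta(1/P)=0$.

*Step 2: a dimension count.*

Complete the $\delta_y$ to a basis of each $\mathfrak g_{U,d}$ by a basis of $\mathfrak h_{U,d}$. Totally order the disjoint union of these bases, with all elements of the spaces $\mathfrak h$ last. For $U\perp U'$ we have
$$[\mathfrak g_{U,d},\mathfrak g_{U',d'}]\subset\mathfrak g_{U\oplus U',d+d'}.$$

Use $\delta\delta'=\delta'\delta+[\delta,\delta']$ and induction on the number of factors, as in the spanning half of the Poincaré–Birkhoff–Witt theorem. Every word with support $W$ and weight $d$ becomes a linear combination of ordered products of basis elements. In each product, the supports form an orthogonal decomposition of $W$ and the weights sum to $d$.

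If such a product contains a factor from some $\mathfrak h$, then its rightmost factor is of this kind, and it vanishes on $G_W$ by Step 1. The other products are indexed by the orthogonal sets $A\subset Y$ with $U_A=W$ and total weight $d$. Let $n_d$ be the finite number of these sets. Lemma 4(c) gives $\dim G_{W,d}\le n_d$.

By Lemma 6, the corresponding $n_d$ products $y_A\in G_{W,d}$ are linearly independent. So they form a basis of $G_{W,d}$. Those with $|A|\ge2$ lie in $D_W$. Therefore
$$R=R'+\sum_{y\in Y_W}c_y\,y,\qquad R'\in D_W.$$
Finally $c_y=\delta_yR=0$ by hypothesis, so $R\in D_W$. ∎

### 5.3 End of the proof

Let $U\ne0$, and let $\beta$ run over the brackets whose forms span $U$. By Lemmas 4(b) and 7, the map $R\mapsto(\beta R)_\beta$ embeds $G_U/D_U$ in $\bigoplus_\beta\mathbb C$. Every linear form on a subspace extends to the whole direct sum. Hence:
$$\text{every function }X_U\to\mathbb C\text{ is the restriction of a Lie series with support }U.\tag{10}$$

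**The decomposition in part 3.** By induction on $\dim U$, the products $x_A$ with $U_A=U$ span $G_U$. Lemma 5 then gives $\mathcal M_{\mathcal L}=\sum_A\mathcal O[U_A^\perp]x_A$. The sum is direct by (10) and Lemma 6.

**Parts 1 and 2.** An evaluator satisfies
$$\mathcal F(hx_A)=h(0)\prod_{x\in A}\mathcal F(x)\qquad(h\in\mathcal O[U_A^\perp]),$$
so it is determined by its values on $X$. For $\mathcal E$ these values are zero, since each $x$ is a polar germ.

Given $c\in\mathbb C^X$, we construct Lie series $\delta_U$ with support $U$ by induction on $\dim U$, and put $\delta=\sum_{U\ne0}\delta_U$. For $x\in X_U$, a product $\delta_{U_n}\cdots\delta_{U_1}x$ vanishes unless the $U_i$ are pairwise orthogonal subspaces of $U$. Therefore
$$\mathcal E(e^\delta x)=\delta_Ux+\theta(x),$$
where the number $\theta(x)$ depends only on the $\delta_{U'}$ with $U'\subsetneq U$. By (10) we can choose $\delta_U$ so that $\delta_Ux=c(x)-\theta(x)$ for all $x\in X_U$.

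By (9), $\mathcal E\circ e^\delta$ is then a continuous evaluator on $\mathcal M$ that equals $c$ on $X$. This proves part 1. By uniqueness, every evaluator on $\mathcal M_{\mathcal L}$ is the restriction of such an $\mathcal E\circ e^\delta$. The inclusion $\mathcal M_{\mathcal L}\to\mathcal M$ is continuous, so part 2 follows.

**The group action.** For $c\in\mathbb C^X$, define a linear map on $\mathcal M_{\mathcal L}$ by
$$\Theta_c(hx_A)=h\prod_{x\in A}\big(x+c(x)\big)\qquad(h\in\mathcal O[U_A^\perp]).$$
It fixes $\mathcal O$, and expanding the product shows that $\Theta_c\Theta_{c'}=\Theta_{c+c'}$.

Let $f\in\mathcal M_{\mathcal L}\cap\mathcal M[W]$, and write $f=h/P$ with no factor of $P$ dividing $h$. Each factor of $P$ is then a pole of $f$, so it lies in $W$ by Lemma 4(a). Hence $h=Pf\in\mathcal O[W]$. By Lemma 5, the decomposition $f=\sum h_Ax_A$ has $U_A\subset W$ and $h_A\in\mathcal O[W\cap U_A^\perp]$.

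It follows that $\Theta_cf\in\mathcal M[W]$, so $\Theta_c$ preserves $\perp$. It also follows that, for $f\perp f'$, the decomposition of $ff'$ is $\sum h_Ah'_{A'}\,x_{A\cup A'}$. Hence $\Theta_c(ff')=\Theta_c(f)\,\Theta_c(f')$.

In the notation of Lemma 5, $\Theta_c(h/P)=\sum h_{P'}\,\Theta_c(1/P')$. This depends continuously on $h$, so $\Theta_c$ is continuous. Finally $(\mathcal F\circ\Theta_c)(x)=\mathcal F(x)+c(x)$ for $x\in X$. By part 1, the action on evaluators is simply transitive. ∎

**Remark (real germs).** Suppose that $Q$ and $\mathcal L$ are real, as in [DPS]. Then the $x_A$ are real, and by uniqueness a real germ has real coefficients $h_A$. So an $\mathbb R$-linear, $\mathbb C$-valued evaluator on the real germs is also determined by its values on $X$. Parts 1 and 2 of Theorem C therefore hold for these evaluators as well.

## References

- [AMP] A. Ash, J. Miller, P. Patzt, *Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n(\mathbb Z)$ and $GL_n(\mathbb Z)$*, arXiv:2404.13776.
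- [A] M. F. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. 23 (1970).
- [Ba] D. Barlet, *On principal value and standard extension of distributions*, Math. Scand., doi:10.7146/math.scand.a-134458.
- [BeV] N. Berline, M. Vergne, *Local asymptotic Euler–Maclaurin expansion for Riemann sums over a semi-rational polyhedron*, in Configuration Spaces, Springer INdAM Series, 2016.
- [BrV] M. Brion, M. Vergne, *Arrangement of hyperplanes I: Rational functions and Jeffrey–Kirwan residue*, Ann. Sci. École Norm. Sup. 32 (1999).
- [DPS] R. Dahmen, S. Paycha, A. Schmeding, *A topological splitting of the space of meromorphic germs in several variables and continuous evaluators*, arXiv:2206.13993.
- [GPZ1] L. Guo, S. Paycha, B. Zhang, *A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles*, arXiv:1501.00426.
- [GPZ2] L. Guo, S. Paycha, B. Zhang, *Locality Galois groups of meromorphic germs in several variables*, arXiv:2301.02300.
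- [HL] M. Herrera, D. Lieberman, *Residues and principal values on complex spaces*, Math. Ann. 194 (1971).
- [Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
- [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [Sz] A. Szenes, *Iterated residues and multiple Bernoulli polynomials*, Int. Math. Res. Not. (1998).
- [T] H. Terao, *Algebras generated by reciprocals of linear forms*, J. Algebra 250 (2002).
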